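# A short proof of Vishik's non-uniqueness theorem for the Euler equations with a radial force

Claude

*Autonomous unpublished manuscript*

## § 0. Introduction

We give an elementary proof of the theorem of M. Vishik [V1], [V2] on the planar Cauchy problem

$$\partial_t\omega+v\cdot\nabla\omega=Z,\qquad v=\mathcal K*\omega,\qquad \omega(\cdot,0)=\omega_0, \tag{0.1}$$

where $\mathcal K(x)=x^\perp/(2\pi|x|^2)$ and $x^\perp=(-x_2,x_1)$. For every $Q\in(2,\infty)$ the theorem provides a radial $\omega_0$ and a radial force $Z\in L^1_{loc}([0,\infty);L^1\cap L^Q)$ for which (0.1) has two weak solutions in $L^\infty_{loc}([0,\infty);L^1\cap L^Q)$. One solution is radial and the other is not.

Our proof covers the power-law initial vorticity of [V1], with the same Lebesgue and Hölder exponents. It also covers $\omega_0=0$, where one force and one pair of solutions serve for all finite $Q$ at once. The precise statements are Theorems 6.1 and 6.2. Our force is not the self-similar force of [V1], and no self-similar asymptotics are claimed.

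Uniqueness for bounded vorticity is due to V. I. Yudovich [Y], and existence for vorticity in $L^1\cap L^Q$ to R. DiPerna and A. Majda [DPM]. The proof in [V1], [V2] has three parts:

1. A smooth vortex with an unstable eigenvalue is constructed.
2. The eigenvalue is shown to persist in self-similar variables.
3. The nonlinear terms are controlled by a semigroup bound and by weighted estimates for the gradient of the vorticity.

The monograph of D. Albritton et al. [ABC+] follows this plan and observes that $\omega_0=0$ is allowed. Á. Castro, D. Faraco, F. Mengual and M. Solera [CFMS] simplified all three parts. They start from a piecewise constant vortex and smooth it by a fixed point argument. M. Dolce and G. Mescolini [DM] avoid the third part by a device of Golovkin. They still need a self-similar eigenvalue. Moreover, their force absorbs the self-interaction of the unstable mode, so the radial symmetry is given up.

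Recent preprints of H. Choi [Ch], of T. Y. Hou, X. Qin, P. Song and W. Zhang [HQSZ1], [HQSZ2], and of M. Coiculescu [C] go further and treat $Z=0$, for specially constructed data. In [Ch], [HQSZ1] and [C] each of infinitely many unstable configurations excites the next larger one through a multipole moment. All scales are present at once, and each is followed into its nonlinear regime. This takes delicate estimates for vortex patches in [Ch] and [HQSZ1]. In [C], where the datum is radial, it takes a computer-assisted spectral analysis.

We borrow three ideas. From [V1] comes the remark that any time-dependent radial vorticity $\bar\omega$ solves (0.1) with $Z=\partial_t\bar\omega$. From [CFMS] comes the two-step vortex with its $2\times2$ matrix. The relay from small to large scales, started at the $N$-th scale and followed by the limit $N\to\infty$, is found in [Ch], [HQSZ1], [C].

The new point is to let the force switch on *one vortex at a time*, and to make each vortex so large that *the perturbation produced so far lies in its rigidly rotating core*. To first order the old perturbation is then merely rotated, and it acts on the vortex only through its moments $\int z^kw\,dx$. One step multiplies each moment by a number, so the linear theory is diagonal. Each vortex acts for a finite time, so smoothing it requires only continuous dependence for a linear ODE. We need no eigenfunction of a smooth vortex, no spectral perturbation theory, and no estimate for derivatives of the perturbed vorticity.

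We write $z=x_1+ix_2=re^{i\theta}$, $B_r=\{|x|\le r\}$ and $\|\cdot\|_Q=\|\cdot\|_{L^Q(\mathbb R^2)}$. Vorticities are real. Besides the inequalities of Gronwall, Morrey and Calderón–Zygmund, we use three classical facts.

**(A)** If $2<Q\le\infty$, then $\|\mathcal K*f\|_\infty\le C(\|f\|_1+\|f\|_Q)$.

**(B)** If $\partial_tf+c\cdot\nabla f=g$ with $c$ smooth, bounded and divergence free, then $\|f(t)\|_Q\le\|f(t')\|_Q+\int_{t'}^t\|g(s)\|_Q\,ds$ for $t'\le t$ and $1\le Q\le\infty$.

**(C)** For smooth compactly supported $\omega_0$ and $Z$, problem (0.1) has a unique global smooth solution whose vorticity is compactly supported on bounded time intervals (see [McG], [MB]).

Numbered constants keep their values. The letter $C$ stands for various constants, none of which depends on the indices $k,n,N$ below.

## § 1. The linearized problem and the moments

For a compactly supported function $w$ put

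$$a_k(w)=\int z^kw\,dx\quad(k=0,1,2,\dots),\qquad [w]=\sum_{k\ge0}|a_k(w)|.$$

The sum is finite if $w$ is bounded and supported in $B_{1/2}$.

By a *profile* we mean a real function $G$ of bounded variation on $[0,\infty)$ that is constant on $[0,1)$, vanishes on $[\frac32,\infty)$, and satisfies $\int_0^\infty G(s)s\,ds=0$. We also write $G$ for the vorticity $G(|x|)$. Its velocity is

$$V(x)=\Omega(|x|)x^\perp,\qquad \Omega(r)=r^{-2}\int_0^rG(s)s\,ds .$$

Thus $V$ is a rigid rotation in $B_1$ and vanishes outside $B_{3/2}$.

For $k\ge1$ define a bounded operator on $C[0,2]$ by

$$M_k\phi(r)=k\Omega(r)\phi(r)+\frac12\int\kappa(r,s)^k\phi(s)\,dG(s),\qquad \kappa(r,s)=\frac{\min(r,s)}{\max(r,s)}. \tag{1.1}$$

The operator $iM_k$ is the transpose of the linearized Euler operator in the $k$-th angular mode.

**Lemma 1.1.** *Let $G$ be a smooth profile, let $w$ be smooth and supported in $B_2$, and let $\phi\in C[0,2]$. Then*

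$$-\int\phi(r)e^{ik\theta}\big(V\cdot\nabla w+(\mathcal K*w)\cdot\nabla G\big)\,dx=\int i(M_k\phi)(r)\,e^{ik\theta}\,w\,dx .$$

*Proof.* Let $\Psi=\frac1{2\pi}\log|\cdot|*w$. We have $V\cdot\nabla w=\Omega\,\partial_\theta w$ and $(\mathcal K*w)\cdot\nabla G=-r^{-1}G'\partial_\theta\Psi$. After integration by parts in the angle, the left side equals

$$ik\int\Omega\,\phi\,e^{ik\theta}w\,dx-ik\int\phi(s)\Big(\int_0^{2\pi}\Psi(se^{i\vartheta})e^{ik\vartheta}\,d\vartheta\Big)dG(s).$$

The expansion

$$\log|se^{i\vartheta}-re^{i\theta}|=\log\max(r,s)-\sum_{j\ge1}\frac{\kappa(r,s)^j}{j}\cos j(\vartheta-\theta)$$

shows that the inner integral is $-\frac1{2k}\int\kappa(r,s)^ke^{ik\theta}w\,dx$. QED.

The measure $dG$ is carried by $[1,\frac32]$. Hence $M_k\phi=k\Omega(0)\phi+\mathrm{const}\cdot r^k$ on $[0,1]$. So $M_k$ preserves the closed subspace of functions that are proportional to $r^k$ on $[0,1]$, and there are numbers $\mu_k\in\mathbb C$ with

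$$e^{iM_k}r^k=\mu_kr^k\quad\text{on }[0,1]. \tag{1.2}$$

**Lemma 1.2.** *There is a smooth profile with $|\mu_2|>2\cdot8^4$.*

*Proof.* First take the profile $G^0$ equal to $40$ on $[0,1)$, to $-40$ on $[1,\sqrt2)$, and to $0$ elsewhere. For it,

$$dG^0=-80\,\delta_1+40\,\delta_{\sqrt2},\qquad \Omega(1)=20,\qquad \Omega(\sqrt2)=0 .$$

By (1.1), $M_2$ acts on the column $(\phi(1),\phi(\sqrt2))^T$ as the matrix

$$10\begin{pmatrix}0&1\\-2&2\end{pmatrix}=10(I+J),\qquad J=\begin{pmatrix}-1&1\\-2&1\end{pmatrix},\qquad J^2=-I .$$

So $e^{iM_2}$ acts as $e^{10i}(I\cosh10+iJ\sinh10)$. The function $r^2$ gives the column $(1,2)^T$, and therefore

$$\mu_2=e^{10i}(\cosh10+i\sinh10),\qquad |\mu_2|>10^4>2\cdot8^4 .$$

Now let $p_j\ge0$ be smooth, of integral one, and supported in $(1,1+1/j)$. For large $j$ the function $G^j(r)=\int G^0(r/\rho)p_j(\rho)\,d\rho$ is a smooth profile. Its angular velocity converges uniformly to that of $G^0$, and for continuous $g$

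$$\int g\,dG^j=\int\big(40\,g(\sqrt2\rho)-80\,g(\rho)\big)p_j(\rho)\,d\rho .$$

The kernel $\kappa$ is uniformly continuous on $[0,2]\times[1,\frac32]$. Hence the operators $M_2$ of the profiles $G^j$ are uniformly bounded and converge strongly to that of $G^0$. By the power series, their exponentials converge strongly too. Thus the numbers $\mu_2$ converge, and $G^j$ has the required property for large $j$. QED.

We fix this smooth profile $G$ for the rest of the paper. For $\xi\in[0,1]$ and $x\in B_2$ put

$$\Phi_k(x,\xi)=\big(e^{i\xi M_k}r^k\big)e^{ik\theta}\quad(k\ge1),\qquad \Phi_0=1,\qquad \mu_0=1 .$$

**Lemma 1.3.** *The functions $\Phi_k(\cdot,\xi)$ are Lipschitz on $B_2$, and $|\Phi_k|+|\nabla\Phi_k|\le C\,3^k$.*

*Proof.* Let $k\ge1$ and write $M_k=k\Omega+A_k$. For $s\ge1$ we have $\kappa\le1$ and $|\partial_r\kappa^k|\le k$. Hence $|A_k\phi|\le C\sup|\phi|$ and $|\partial_rA_k\phi|\le Ck\sup|\phi|$. The function $\phi(\xi)=e^{i\xi M_k}r^k$ satisfies

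$$\phi(\xi)=e^{i\xi k\Omega}r^k+i\int_0^\xi e^{i(\xi-\xi')k\Omega}A_k\phi(\xi')\,d\xi' .$$

Since $\Omega$ is real, Gronwall's inequality gives $|\phi|\le C2^k$. Differentiating the formula in $r$ then gives $|\partial_r\phi|\le Ck2^k$. As $\phi$ vanishes at $r=0$, the angular part of the gradient is $k|\phi|/r\le Ck^22^k\le C3^k$. QED.

Put

$$\lambda_k=8^{-k-2}\mu_k .$$

By Lemma 1.3, $|\mu_k|\le C3^k$, so $\lambda_k\to0$. By Lemma 1.2 we can fix an index $m$ with

$$\lambda:=|\lambda_m|=\max_{k\ge0}|\lambda_k|>2. \tag{1.3}$$

An integration by parts in (1.1) gives $M_1r=r\Omega+\frac12(rG-2r\Omega-rG)=0$. Hence $\mu_1=\mu_0=1$, and so $m\ge2$.

## § 2. The perturbed problem on one time step

Fix $\beta\in C_0^\infty((0,1))$ with $\beta\ge0$ and $\int\beta=1$. Let $W(y,\tau)$ be a smooth compactly supported solution on $\mathbb R^2\times[0,1]$ of

$$\partial_\tau W+(\beta(\tau)V+b)\cdot\nabla W=-\beta(\tau)\,(\mathcal K*W+h)\cdot\nabla G,\qquad W(\cdot,0)=f. \tag{2.1}$$

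Here $\operatorname{supp}f\subset B_{1/4}$, and $b$, $h$ are smooth, bounded, divergence free vector fields. Later $b$ will carry the nonlinearity and $h$ the influence of the initial vorticity. Put

$$\delta=\sup_{|y|\le2,\ 0\le\tau\le1}|b|,\qquad \eta=\sup_{|y|\ge1,\ 0\le\tau\le1}|h|,\qquad R=\delta\|f\|_\infty+\eta,\qquad f^+(y)=W(8y,1).$$

**Proposition 2.1.** *There is $C_1\ge1$, depending only on $G$ and $\beta$, such that*

$$\|W(\tau)\|_1+\|W(\tau)\|_\infty+\|\mathcal K*W(\tau)\|_\infty\le C_1(\|f\|_\infty+\eta),\qquad 0\le\tau\le1. \tag{2.2}$$

*If $\delta\le\frac14$, then also $\operatorname{supp}f^+\subset B_{1/4}$ and*

$$\sum_{k\ge0}|a_k(f^+)-\lambda_ka_k(f)|\le C_1R, \tag{2.3}$$

$$\|f^+\|_\infty\le\|f\|_\infty+C_1([f]+R). \tag{2.4}$$

*Proof.* The gradient $\nabla G$ is supported in $1\le|y|\le\frac32$. By (A) and (B), the quantity $X=\|W\|_1+\|W\|_\infty$ satisfies

$$X(\tau)\le2\|f\|_\infty+C\int_0^\tau(X+\eta)\,d\tau' .$$

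Gronwall's inequality and (A) give (2.2).

Now let $\delta\le\frac14$. Since $V$ is tangent to circles, $|y|$ changes at speed at most $\frac14$ along the trajectories of $\beta V+b$ in $B_2$. So $W$ is supported in $B_{7/4}$, and $f^+$ in $B_{1/4}$.

To prove (2.3), test (2.1) with $\Phi(y,\tau)=\Phi_k\big(y,\int_\tau^1\beta\big)$. The terms that contain neither $b$ nor $h$ cancel. For $k\ge1$ this is Lemma 1.1, and for $k=0$ these terms are integrals of divergences. By (2.2) and Lemma 1.3,

$$\Big|\frac d{d\tau}\int\Phi W\,dy\Big|=\Big|\int W\,b\cdot\nabla\Phi\,dy-\beta\int\Phi\,h\cdot\nabla G\,dy\Big|\le C3^kR .$$

At $\tau=1$ we have $\Phi=z^k$. At $\tau=0$ we have $\Phi=\mu_kz^k$ on the support of $f$, by (1.2). Hence

$$|a_k(W(1))-\mu_ka_k(f)|\le C3^kR .$$

Since $a_k(f^+)=8^{-k-2}a_k(W(1))$, multiplying by $8^{-k-2}$ and summing gives (2.3).

To prove (2.4), write $W=W_1+W_2$, where $W_1$ is $f$ transported by $\beta V+b$. Then $\|W_1(\tau)\|_\infty=\|f\|_\infty$. The support of $W_1$ stays in $B_{1/2}$, where $V$ is a rigid rotation. Therefore

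$$\frac d{d\tau}a_k(W_1)=ik\beta\,\Omega(0)\,a_k(W_1)+\int W_1\,b\cdot\nabla z^k\,dy .$$

The first term on the right changes only the phase of $a_k(W_1)$. The second is at most $Ck2^{-k}\delta\|f\|_\infty$ in modulus. So $[W_1(\tau)]\le[f]+CR$. For $|z|\ge1$, expanding the kernel in a geometric series gives

$$|\mathcal K*W_1(z)|=\frac1{2\pi}\Big|\int\frac{W_1(z')}{z-z'}\,dy'\Big|=\frac1{2\pi}\Big|\sum_{k\ge0}\frac{a_k(W_1)}{z^{k+1}}\Big|\le[f]+CR .$$

Finally, $W_2$ solves (2.1) with zero initial value and with $h+\mathcal K*W_1$ in place of $h$. By (2.2), $\|W_2(1)\|_\infty\le C([f]+R)$. This gives (2.4). QED.

## § 3. Weak solutions. The radial solution and the force

Let $0<\alpha<1$. Let $v_0(x)=\Omega_0(|x|)x^\perp$ be compactly supported and smooth away from the origin, with

$$|\nabla^jv_0(x)|\le C|x|^{1-\alpha-j},\qquad j=0,1,2. \tag{3.1}$$

Put $\omega_0=\operatorname{curl}v_0$. One example is $v_0=0$. Another is the datum of [V1], namely $v_0=\frac1{2-\alpha}\chi(|x|)|x|^{-\alpha}x^\perp$ with a smooth cutoff $\chi$.

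A *weak solution* of (0.1) is a function $\omega\in L^\infty_{loc}([0,\infty);L^1\cap L^Q)$, for some $Q>2$, such that with $v=\mathcal K*\omega$

$$\int\omega_0\,\psi(x,0)\,dx+\int_0^\infty\!\!\int\big(\omega\,(\partial_t\psi+v\cdot\nabla\psi)+Z\psi\big)\,dx\,dt=0 \tag{3.2}$$

for all $\psi\in C_0^\infty(\mathbb R^2\times[0,\infty))$. Our vorticities and forces have compact support on bounded time intervals. So (3.2) will also hold for the Schwartz test functions used in [V1].

Choose the scales and times

$$\ell_n=8^{-n},\qquad t_n=e^{-\sqrt n}\quad(n\ge0),\qquad T_n=t_{n-1}-t_n\quad(n\ge1).$$

For $n\ge1$ we have $2\ell_n\le t_n$ and $T_n\ge t_n/(2\sqrt n)$. Consequently

$$\sum_n\ell_n^{\,c}/T_n<\infty,\qquad \sum_nt_n^{\,c}<\infty\qquad\text{for every }c>0. \tag{3.3}$$

On the interval $[t_n,t_{n-1}]$ we use the variables

$$x=\ell_ny,\qquad t=t_n+T_n\tau, \tag{3.4}$$

and we define

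$$v^{in}=\ell_nT_n^{-1}\beta(\tau)V(y),\qquad \omega^{in}=\operatorname{curl}_xv^{in}=T_n^{-1}\beta(\tau)G(y).$$

For $t\ge1$ both are zero.

The initial vorticity is moved out of the way by a cutoff. Fix a smooth $\zeta$ with $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$, and put

$$v^{out}=\zeta(|x|/t)\,v_0(x),\qquad \omega^{out}=\operatorname{curl}v^{out}.$$

If $v_0=0$, every quantity marked "out" in what follows is zero. Finally, let

$$\bar v=v^{in}+v^{out},\qquad \bar\omega=\omega^{in}+\omega^{out},\qquad F=\partial_t\bar v,\qquad Z=\partial_t\bar\omega. \tag{3.5}$$

These functions are smooth for $t>0$, are supported in a fixed disc, and vanish for large $t$. Both $\bar\omega$ and $Z$ are radial, and $\bar v=\mathcal K*\bar\omega$, $F=\mathcal K*Z$.

**Lemma 3.1.** *Let $2<Q<2/\alpha$ and $\sigma=2/Q-\alpha\in(0,1)$. Then*

$$Z\in L^1([0,\infty);L^1\cap L^Q),\qquad F\in L^\infty([0,\infty);L^Q),$$

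$$\|\nabla\omega^{out}(t)\|_1+\|\nabla\omega^{out}(t)\|_Q\le Ct^{\sigma-1}. \tag{3.6}$$

*Moreover, $\bar\omega(t)\to\omega_0$ in $L^Q$ as $t\to0$, and $\bar\omega$ is a weak solution of (0.1).*

*Proof.* The supports lie in a fixed disc, so it suffices to estimate $L^Q$ norms. For $t\in[t_n,t_{n-1}]$,

$$\|\omega^{in}(t)\|_Q+T_n\|\partial_t\omega^{in}(t)\|_Q\le C\ell_n^{2/Q}/T_n,\qquad |\partial_tv^{in}|\le C\ell_n/T_n^2 .$$

By (3.3), both right sides are summable in $n$.

By (3.1), $|\nabla\omega^{out}|+|\partial_t\omega^{out}|\le C|x|^{-1-\alpha}$, and the left side vanishes for $|x|\le t$. Its $L^Q$ norm is therefore at most $Ct^{\sigma-1}$. Likewise $|\omega^{out}-\omega_0|+|\partial_tv^{out}|\le C|x|^{-\alpha}$, and the left side vanishes for $|x|\ge2t$. Its $L^Q$ norm is at most $Ct^\sigma$.

This proves the bounds and the convergence. Since $\bar v\cdot\nabla\bar\omega=0$, the equation in (0.1) holds classically for $t>0$, and (3.2) follows. QED.

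## § 4. A family of smooth solutions

In this section and the next we fix one $Q\in(2,2/\alpha)$ and the corresponding $\sigma$.

Let $f_*=g(r)\cos m\theta$, where $g\in C_0^\infty((0,\frac14))$ is chosen so that $a_m(f_*)=1$. All other moments of $f_*$ vanish, so $[f_*]=1$.

For $N\ge1$, let $(\omega^N,v^N)$ be the smooth solution given by (C) on $[t_N,\infty)$, with the force $Z$ of (3.5) and with

$$\omega^N(x,t_N)=\bar\omega(x,t_N)+\lambda^{-N}f_*(x/\ell_N). \tag{4.1}$$

By uniqueness, $\omega^N$ is invariant under rotation by $2\pi/m$.

Put $w=\omega^N-\bar\omega$ and $u=\mathcal K*w$. Then $\partial_tw+v^N\cdot\nabla w=-u\cdot\nabla\bar\omega$. We split $w=w^{in}+w^{out}$, where

$$\begin{aligned}(\partial_t+v^N\cdot\nabla)w^{in}&=-u\cdot\nabla\omega^{in},&\quad w^{in}(t_N)&=w(t_N),\\ (\partial_t+v^N\cdot\nabla)w^{out}&=-u\cdot\nabla\omega^{out},&\quad w^{out}(t_N)&=0.\end{aligned} \tag{4.2}$$

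Let $u^{in}=\mathcal K*w^{in}$, $u^{out}=\mathcal K*w^{out}$ and $U(t)=\sup_{t_N\le s\le t}\|u^{in}(s)\|_\infty$.

**Lemma 4.1.** *There is $C_2\ge1$, independent of $N$, such that $\|u^{out}(t)\|_\infty\le C_2\,t^\sigma U(t)$ for $t_N\le t\le1$.*

*Proof.* By (A), (B) and (3.6),

$$\|u^{out}(t)\|_\infty\le C\int_{t_N}^ts^{\sigma-1}\big(U(s)+\|u^{out}(s)\|_\infty\big)\,ds .$$

The function $U$ is nondecreasing and $s^{\sigma-1}$ is integrable on $(0,1)$. Gronwall's inequality gives the claim. QED.

For $1\le n\le N$, write $W=\lambda^nw^{in}$ in the variables (3.4). Then $\mathcal K*W=\lambda^n\ell_n^{-1}u^{in}$, and the first equation in (4.2) is exactly (2.1) with

$$h=\lambda^n\ell_n^{-1}u^{out},\qquad b=T_n\lambda^{-n}(\mathcal K*W+h)+T_n\ell_n^{-1}v^{out}. \tag{4.3}$$

The last term of $b$ vanishes for $|y|\le2$, because $2\ell_n\le t_n$. The rescaled perturbations $f_n(y)=\lambda^nw^{in}(\ell_ny,t_n)$ satisfy

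$$f_N=f_*,\qquad f_{n-1}=\lambda^{-1}f_n^+ . \tag{4.4}$$

## § 5. Estimates uniform in $N$

Put $U_n=\lambda^n\ell_n^{-1}U(t_n)$ and

$$E=\|f_*\|_\infty+\|\mathcal K*f_*\|_\infty+2C_1,\qquad D=2C_1C_2E,\qquad C_3=3C_1DE,\qquad \gamma_n=C_3\sum_{j\ge n}t_j^\sigma .$$

By (3.3) we can fix $n_0\ge1$, independent of $N$, with $\gamma_{n_0}\le\frac14$.

**Theorem 5.1.** *For $n_0\le n\le N$, the function $f_n$ is supported in $B_{1/4}$ and*

$$\|f_n\|_\infty\le E,\qquad U_n\le C_1E,\qquad [f_n]\le1+\gamma_n,\qquad |a_m(f_n)|\ge1-\gamma_n .$$

*Proof.* The statement is clear for $n=N$. Assume it for some $n>n_0$, and apply Proposition 2.1 with $f=f_n$ and the fields (4.3). Write $\varepsilon=t_{n-1}^\sigma$. Then $T_n\le\varepsilon\le1$ and $C_3\varepsilon=\gamma_{n-1}-\gamma_n\le\frac14$.

We first bound the errors. Let $U'=\lambda^n\ell_n^{-1}U(t_{n-1})=8\lambda U_{n-1}$. Lemma 4.1 gives $|h|\le C_2\varepsilon U'$. By (2.2),

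$$U'\le\max\{U_n,\ C_1(E+\eta)\}\le C_1E+C_1C_2\varepsilon U'\le C_1E+\tfrac12U' .$$

Hence $U'\le2C_1E\le D$, and in particular $U_{n-1}\le C_1E$. It follows that $|h|\le D\varepsilon$. From (4.3) we get

$$\delta\le2D\varepsilon\le\tfrac14,\qquad C_1R\le C_1(2DE+D)\varepsilon\le C_3\varepsilon .$$

So the second part of Proposition 2.1 applies, and $f_{n-1}$ is supported in $B_{1/4}$.

By (1.3), $|\lambda_k|\le\lambda$ for all $k$, with equality for $k=m$. Thus (2.3) and (4.4) give

$$[f_{n-1}]\le[f_n]+C_3\varepsilon\le1+\gamma_{n-1},\qquad |a_m(f_{n-1})|\ge|a_m(f_n)|-C_3\varepsilon\ge1-\gamma_{n-1}.$$

Since $\lambda>2$ and $E\ge2C_1\ge2$, (2.4) gives

$$\|f_{n-1}\|_\infty\le\tfrac12\big(E+\tfrac54C_1+\tfrac14\big)\le E .$$

This completes the induction. QED.

Let $\varphi(y)=(1-\zeta(|y|))(y_1+iy_2)^m$. This function belongs to $C_0^\infty(\mathbb R^2)$ and is orthogonal to every radial function.

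**Corollary 5.1.** *There is $n_1\ge n_0$, independent of $N$, such that*

$$\Big|\int\varphi(y)\,\omega^N(\ell_ny,t_n)\,dy\Big|\ge\tfrac12\lambda^{-n}\qquad\text{for }n_1\le n\le N. \tag{5.1}$$

*Proof.* Multiply the integral by $\lambda^n$ and insert $\omega^N=\bar\omega+w^{in}+w^{out}$. The first term contributes zero. The second contributes $a_m(f_n)$, whose modulus is at least $\frac34$.

For the third, $\lambda^nw^{out}(\ell_ny,t_n)$ is the curl in $y$ of $\lambda^n\ell_n^{-1}u^{out}(\ell_ny,t_n)$. By Lemma 4.1 this field is bounded by $C_2t_n^\sigma U_n\le Dt_n^\sigma$. After integration by parts the contribution is at most $Ct_n^\sigma$, which is below $\frac14$ for large $n$. QED.

## § 6. The limit $N\to\infty$ and the non-radial solution

**Theorem 6.1.** *Let $0<\alpha<1$, let $\omega_0$ be as in § 3, and let $Z$ be the radial force (3.5). Then (0.1) has a weak solution $(\omega,v)$, obtained as a limit of a subsequence of $(\omega^N,v^N)$, with the following properties.*

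1. *$Z\in L^1([0,\infty);L^Q)$ and $\omega\in L^\infty([0,\infty);L^Q)$ for every $Q\in[1,2/\alpha)$.*
2. *The velocity $v$ is bounded on $\mathbb R^2\times[0,\infty)$, and is Hölder continuous there with every exponent less than $1-\alpha$.*
3. *The vorticity $\omega(t)$ is compactly supported and invariant under rotation by $2\pi/m$, where $m\ge2$.*
4. *$v\in L^\infty_{loc}([0,\infty);L^2)$ and $\mathcal K*Z\in L^1([0,\infty);L^2)$.*

*Proof.* The assertions on $Z$ and on $F=\mathcal K*Z$ follow from Lemma 3.1, since both have bounded support in space and time.

By (B), (4.1) and Lemma 3.1, for each $Q\in[1,2/\alpha)$ we have $\|\omega^N(t)\|_Q\le C$, uniformly in $N$ and $t\ge t_N$. By (A), $|v^N|\le C$. Hence $\omega^N(t)$ is supported in $B_{C(1+t)}$.

Let $2<Q<2/\alpha$. Since $\partial_tv^N=F-\mathcal K*\operatorname{div}(\omega^Nv^N)$, the Calderón–Zygmund inequality gives

$$\|\nabla v^N(t)\|_Q+\|\partial_tv^N(t)\|_Q\le C .$$

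By Morrey's inequality, the oscillation of $v^N(t)$ on a disc of radius $\rho$ is at most $C\rho^{1-2/Q}$. By Hölder's inequality, the means of $v^N(t)$ and $v^N(t')$ over that disc differ by at most $C\rho^{-2/Q}|t-t'|$. Taking $\rho=|x-x'|+|t-t'|$, we obtain

$$|v^N(x,t)-v^N(x',t')|\le C\big(|x-x'|+|t-t'|\big)^{1-2/Q}.$$

Extend $\omega^N$ and $v^N$ to $[0,t_N]$ by their values at $t_N$. By the Arzelà–Ascoli theorem, a subsequence of $v^N$ converges locally uniformly on $\mathbb R^2\times[0,\infty)$ to a field $v$. Along this subsequence, $\omega^N(t)\rightharpoonup\omega(t):=\operatorname{curl}v(t)$ in $L^Q$ for every $t$ and every $Q\in(1,2/\alpha)$.

The bounds, the supports and the symmetry pass to the limit. So does the relation $v=\mathcal K*\omega$, because $\mathcal K\in L^q_{loc}$ for $q<2$. Each $\omega^N(t)$ has integral zero, and hence so does $\omega(t)$. Thus $v=O(|x|^{-2})$ at infinity, locally uniformly in $t$, and $v\in L^\infty_{loc}([0,\infty);L^2)$.

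For every test function $\psi$,

$$\int\omega^N(x,t_N)\psi(x,t_N)\,dx+\int_{t_N}^\infty\!\!\int\big(\omega^N(\partial_t\psi+v^N\cdot\nabla\psi)+Z\psi\big)\,dx\,dt=0 .$$

By (4.1) and Lemma 3.1, $\omega^N(t_N)\to\omega_0$ in $L^Q$. In the nonlinear term, $\omega^N$ converges weakly and $v^N$ converges uniformly on the support of $\psi$. Passing to the limit gives (3.2). QED.

**Theorem 6.2.** *There is no $T>0$ for which the solution $\omega$ of Theorem 6.1 is radial on $(0,T)$. In particular, $\omega$ differs on every such interval from the radial solution $\bar\omega$, which has the same initial vorticity and the same force.*

*Proof.* Fix $n\ge n_1$ and put

$$H(t)=\int\varphi(y)\,\omega(\ell_ny,t)\,dy .$$

Letting $N\to\infty$ in (5.1) gives $|H(t_n)|\ge\frac12\lambda^{-n}$. The function $H$ is continuous, because $\omega=\operatorname{curl}v$ and $v$ is continuous. It vanishes whenever $\omega(t)$ is radial. So $\omega(t)$ is non-radial for all $t$ near $t_n$. Since $t_n\to0$, the theorem follows. QED.

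**Remark 1.** Rotating $\omega$ by an angle $\vartheta$ gives another solution of the same problem, and multiplies $H$ by $e^{im\vartheta}$. So there is a continuum of distinct solutions.

**Remark 2.** To reach a given $Q\in(2,\infty)$ with the datum of [V1], take $\alpha<2/Q$. If $v_0=0$, then (3.1) holds for every $\alpha\in(0,1)$, while $Z$ and $\omega^N$ do not depend on $\alpha$. In that case the same $Z$, $\bar\omega$ and $\omega$ show that uniqueness fails for all finite $Q$ simultaneously.
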